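\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Co}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Gg}{\mathfrak{G}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{A Binomial Proof of the Gaussian Thresholds \\ for Mixed-Norm Strichartz Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gon\c{c}alves, Negro and Oliveira e Silva recently found the exponents at which gaussians stop being local maximizers of the $L^2\to L^q_tL^r_x$ Strichartz inequalities for the Schr\"odinger equation. Their proof combines a recurrence for Jacobi polynomials with computer-assisted polynomial inequalities. We give a short proof that can be checked by hand. It bounds the eigenvalues of the second variation, in all dimensions at once, by means of the difference of two independent binomial random variables. One case of the original statement, stability at the endpoint $q=2$ in dimensions $d\geq 6$, turns out to be false. We disprove that case and prove all the others.
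\end{abstract}

\maketitle

\section{Introduction}

Write $Sf(t,x):=(e^{-it\Delta/2}f)(x)$ for the free Schr\"odinger evolution of $f\in L^2(\R^d)$. A pair $(q,r)$ is \emph{admissible} if
\begin{equation}\label{eq_admissible}
\frac2q+\frac dr=\frac d2,\qquad 2\leq q,r\leq\infty,\qquad (q,r,d)\neq(2,\infty,2).
\end{equation}
For such pairs, the Strichartz inequality
\begin{equation}\label{eq_Strichartz}
\|Sf\|_{q,r}:=\|Sf\|_{L^q_tL^r_x(\R^{1+d})}\leq C\|f\|_2
\end{equation}
holds by work of Strichartz \cite{St77}, Ginibre--Velo \cite{GV92}, Yajima \cite{Ya87} and Keel--Tao \cite{KT98}. Hundertmark--Zharnitsky \cite{HZ06} (for $q=r$) and Gon\c{c}alves \cite{Go19} (in general) conjectured that the best constant is attained on the set of \emph{gaussians},
\begin{equation}\label{eq_gaussians}
\Gg:=\big\{c\,e^{-z|x-x_0|^2}e^{ix\cdot\xi_0}:\ c\in\Co\setminus\{0\},\ \Re z>0,\ x_0,\xi_0\in\R^d\big\}.
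\end{equation}
With $g_0(x):=e^{-|x|^2/2}$, the conjecture says that the deficit
\[
\delta[f]:=\frac{\|Sg_0\|_{q,r}^2}{\|g_0\|_2^2}\,\|f\|_2^2-\|Sf\|_{q,r}^2
\]
is nonnegative. We study its local form, in the terminology of Gon\c{c}alves, Negro and Oliveira e Silva \cite{GNO26}. Distances are measured in $L^2(\R^d)$.

\begin{definition}
Gaussians are \emph{local maximizers} of \eqref{eq_Strichartz} if, for some $\eps>0$, we have $\delta[f]\geq0$ for all $f$ with $\dist(f,\Gg)<\eps\|f\|_2$. They are \emph{stable local maximizers} if, for some $c,\eps>0$, we have $\delta[f]\geq c\dist^2(f,\Gg)$ for all such $f$.
\end{definition}

\subsection{Main results}
Set
\[
\rho_1=10,\qquad \rho_2=6,\qquad \rho_3=4\sqrt7-6,\qquad \rho_4=2\sqrt{15}-4,\qquad \rho_5=\tfrac{10}3.
\]
Our main purpose is to give a simple proof of the following result from \cite{GNO26}.

\begin{theorem}\label{thm_main}
Let $(q,r)$ be admissible.
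\begin{itemize}
\item[(a)] Gaussians are stable local maximizers of \eqref{eq_Strichartz} if $1\leq d\leq5$ and $2<r<\rho_d$, and also if $d\geq6$ and $2<r<\frac{2d}{d-2}$.
\item[(b)] Gaussians are not local maximizers of \eqref{eq_Strichartz} if $1\leq d\leq4$ and $r>\rho_d$. This includes $r=\infty$ for $d=1$, and $r=\frac{2d}{d-2}$ for $d\in\{3,4\}$.
\end{itemize}
\end{theorem}

This differs from \cite[Theorem 1.2]{GNO26} in exactly one respect. There, part (a) is also asserted for $d\geq6$ and $r=\frac{2d}{d-2}$, that is, for $q=2$. That assertion is false, by part (a) of our second theorem. To state it, we introduce the tangent space of $\Gg$ at $g_0$,
\[
\Tc:=\operatorname{span}_\Co\{g_0,\ x_1g_0,\ \dots,\ x_dg_0,\ |x|^2g_0\}.
\]

\begin{theorem}[The endpoint]\label{thm_endpoint}
Let $d\geq3$ and $(q,r)=(2,\frac{2d}{d-2})$.
\begin{itemize}
\item[(a)] Gaussians are not stable local maximizers of \eqref{eq_Strichartz}.
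\item[(b)] Gaussians are local maximizers if and only if they are global maximizers.
\item[(c)] If $d\geq6$, then the second variation is coercive: there is $c>0$ such that
\[
\lim_{\eps\to0}\eps^{-2}\,\delta[g_0+\eps h]\geq c\|h\|_2^2\qquad\text{for every }h\perp\Tc.
\]
\end{itemize}
\end{theorem}

\begin{remark}
We add three comments on the scope of these statements.
\begin{itemize}
\item[(a)] Theorem~\ref{thm_endpoint}~(c) is what the spectral analysis of \cite{GNO26} yields at the endpoint. To deduce stability, one needs a second-order expansion of $\delta$ whose remainder is uniform in the direction $h$. We prove this uniformity for $q>2$. Parts (a) and (c) together show that it fails for $q=2$, $d\geq6$.
\item[(b)] We do not decide whether gaussians are local maximizers when $q=2$ and $d\geq6$. By Theorem~\ref{thm_endpoint}~(b), that question is equivalent to the global conjecture for this pair.
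\item[(c)] The paper \cite{GNO26} also computes the exact spectral gap and proves effective global stability for three pairs of exponents. We do not reprove those results.
\end{itemize}
\end{remark}

\subsection{Proof via binomial distributions}
The second variation of $\delta$ at $g_0$ is diagonal in a basis of Laguerre functions. Its eigenvalues on $\Tc^\perp$ are proportional to $1-p_{k,m}$, where $k+m\geq2$ and the $p_{k,m}$ are explicit polynomials in $2/r$. The thresholds $\rho_d$ come from the equations $p_{1,1}=1$ and $p_{2,0}=1$. The difficulty is to show that no other mode becomes unstable earlier.

Let $(P_\ell)_{\ell\in\Z}$ be the law of the difference of two independent binomial variables, each with $k$ trials and success probability $1-\frac2r$. This law is symmetric, so
\[
1=P_0+2P_1+2P_2+\cdots.
\]
We will see that a truncated Vandermonde identity gives bounds of the form
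\[
p_{k,m}\leq P_0+c_1P_1+c_2P_2+\cdots,
\]
with coefficients $c_\ell$ that do not depend on $k$ or $m$. It then suffices to check that these stay below $2$. For the non-radial modes we can take $c_\ell=\max(1,\frac rq)$, and $\frac rq<2$ is exactly the condition $p_{1,1}<1$. For the radial modes, $c_1<2$ follows from $p_{2,0}<1$. Thus the two conditions that are necessary for a spectral gap are seen directly to be sufficient.

\subsection{Contextual remarks}
The work closest to ours falls into three groups.
\begin{itemize}
\item \textbf{Sharp constants.} Gaussians are global maximizers for $(q,r,d)=(6,6,1)$ and $(4,4,2)$ by Foschi \cite{Fo07} and Hundertmark--Zharnitsky \cite{HZ06}, and for $(8,4,1)$ by Carneiro \cite{Ca09} and Bennett--Bez--Carbery--Hundertmark \cite{BBCH09}.
\item \textbf{Local analysis.} Duyckaerts--Merle--Roudenko \cite{DMR11} used the lens transform to study the second variation for $q=r$ and $d\leq2$. Gon\c{c}alves--Negro \cite{GN22} proved local stability for $q=r$ in all dimensions, and Di--Yan \cite{DY25} computed the corresponding gap. The mixed-norm eigenvalues, the thresholds and the unstable directions are due to \cite{GNO26}. Our Section~\ref{sec_prelim} is a condensed derivation of the formulas of \cite{GN22,GNO26}, and the passage from a gap to stability is the method of Bianchi--Egnell \cite{BE91}. The new step is the proof of Proposition~\ref{prop_gap}. It replaces the monotonicity lemma, the Jacobi recurrence and the computer verifications in \cite[\S3 and Appendix B]{GNO26}.
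\item \textbf{Two-peak configurations.} Sums of two distant optimizers are standard test functions for stability inequalities; see K\"onig \cite{Ko25} and, for Strichartz inequalities with $q=r$, Di--Yan \cite{DY25}. We use them to prove Theorem~\ref{thm_endpoint}. That a Lebesgue--Bochner norm can fail to be twice differentiable is classical; see Leonard--Sundaresan \cite{LS74}.
\end{itemize}

\subsection{Outline}
Section~\ref{sec_prelim} expands the deficit and computes the eigenvalues. Section~\ref{sec_local} bounds them and proves Theorem~\ref{thm_main}. Section~\ref{sec_endpoint} treats the endpoint. Appendix~\ref{app_symmetry} contains the standard reduction to perturbations orthogonal to $\Tc$.

\subsection{Notation}
For an admissible pair with $2<r<\infty$, we set
\begin{equation}\label{eq_parameters}
a:=\frac d2,\qquad \la:=\frac2r,\qquad \mu:=1-\la,\qquad \tau:=\frac\mu\la=\frac r2-1,\qquad \kappa:=a\tau.
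\end{equation}
By \eqref{eq_admissible}, $\kappa=r/q$, so the condition $q\geq2$ reads $\kappa\leq1+\tau$. We write $\gamma_r$ for the probability measure on $\R^d$ with density proportional to $g_0^r$, and $\E_r$ for the integral against $\gamma_r$. Further, $\langle F\rangle:=\frac1{2\pi}\int_0^{2\pi}F(T)\dd T$ and $y_+:=\max(y,0)$. Binomial coefficients with a negative lower index are zero.

\section{Preliminaries}\label{sec_prelim}

\subsection{The lens transform and the expansion to second order}
The operator $N:=\frac12(-\Delta+|x|^2-d)$ has eigenvalues $n=0,1,2,\dots$, with eigenfunctions of parity $(-1)^n$, and its kernel is spanned by $g_0$. The lens transform \cite{Tao09} gives
\[
|Sf(\tan T,x)|=(\cos T)^{d/2}\,\big|(e^{iTN}f)(x\cos T)\big|,\qquad |T|<\tfrac\pi2.
\]
By \eqref{eq_admissible}, it follows that $\|Sf(\tan T,\cdot)\|_r^q=\cos^2T\,\|e^{iTN}f\|_r^q$. The last norm is $\pi$-periodic in $T$, because $e^{i\pi N}f(x)=f(-x)$. Substituting $t=\tan T$, we obtain
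\begin{equation}\label{eq_lens}
\frac{\|Sf\|_{q,r}^q}{\|Sg_0\|_{q,r}^q}=\frac{\big\langle\|e^{iTN}f\|_r^q\big\rangle}{\|g_0\|_r^q},\qquad 2<r\leq\infty.
\end{equation}

\begin{lemma}\label{lem_expansion}
Let $(q,r)$ be admissible with $2<r<\infty$. For $h\perp g_0$, write $h=g_0\phi$ and $\phi=\sum_{n\geq1}\phi_n$, where $N(g_0\phi_n)=ng_0\phi_n$, and set
\[
Q(\phi):=\sum_{n\geq1}\Big(\frac r2\,\E_r|\phi_n|^2+\frac{q-r}2\,|\E_r\phi_n|^2\Big).
\]
If $q>2$, then as $\|h\|_2\to0$,
\begin{equation}\label{eq_expansion}
\delta[g_0+h]=\|Sg_0\|_{q,r}^2\big(\E_2|\phi|^2-Q(\phi)\big)+o(\|h\|_2^2).
\end{equation}
If $q=2$, then \eqref{eq_expansion} holds as $h\to0$ along any fixed line.
\end{lemma}

\begin{proof}
In this proof, $\|\cdot\|$ is the norm of $L^r(\gamma_r)$. Since $r>2$, for each $\eta>0$ there is $C_\eta$ with
\[
\Big||1+z|^r-1-r\Re z-\tfrac r2|z|^2-\tfrac{r(r-2)}2(\Re z)^2\Big|\leq\eta|z|^2+C_\eta|z|^r\qquad(z\in\Co).
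\]
Integrating against $\gamma_r$ and raising to the power $q/r$, we find that
\begin{equation}\label{eq_fixedtime}
\|1+v\|^q=1+q\,\E_r\Re v+\frac q2\Big(\E_r|v|^2+(r-2)\E_r(\Re v)^2+(q-r)(\E_r\Re v)^2\Big)+R(v),
\end{equation}
where $R(v)=o(\|v\|^2)$ as $\|v\|\to0$. As $q\geq2$, we also have $R(v)=O(\|v\|^q)$ when $\|v\|$ is bounded below. Hence, for each $\eta>0$,
\begin{equation}\label{eq_remainder}
|R(v)|\leq\eta\|v\|^2+C'_\eta\|v\|^q\qquad\text{for all }v\in L^r(\gamma_r).
\end{equation}

Now take $v=v_T:=g_0^{-1}e^{iTN}h=\sum_{n\geq1}e^{inT}\phi_n$. The series converges in $L^2(\gamma_2)$, and therefore in $L^2(\gamma_r)$. By \eqref{eq_Strichartz} and \eqref{eq_lens}, $\langle\|v_T\|^q\rangle^{1/q}\leq C\|h\|_2$. If $q>2$, then \eqref{eq_remainder} and H\"older's inequality give $\langle R(v_T)\rangle=o(\|h\|_2^2)$. If $q=2$, the same holds along each fixed line by dominated convergence.

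Only positive frequencies occur in $v_T$, so $\E_rv_T$, $\E_r(v_T^2)$ and $(\E_rv_T)^2$ have mean zero in $T$. We average \eqref{eq_fixedtime}, using $(\Re z)^2=\frac12|z|^2+\frac12\Re(z^2)$, Parseval's identity and \eqref{eq_lens}. The result is
\[
\frac{\|S(g_0+h)\|_{q,r}^q}{\|Sg_0\|_{q,r}^q}=\big\langle\|1+v_T\|^q\big\rangle=1+\frac q2\,Q(\phi)+o(\|h\|_2^2).
\]
Since $Q(\phi)=O(\|h\|_2^2)$ and $\|g_0+h\|_2^2=\|g_0\|_2^2(1+\E_2|\phi|^2)$, raising this to the power $2/q$ gives \eqref{eq_expansion}.
\end{proof}

\subsection{Diagonalization}
For each $m\geq0$, let $Y$ run through an $L^2(\gamma_2)$-orthonormal basis of the homogeneous harmonic polynomials of degree $m$. When $d=1$, only $m=0,1$ occur. Put $\alpha:=m+a-1$, and let $L_k^\alpha$ be the Laguerre polynomials. It is classical that the \emph{modes}
\[
\phi_{k,Y}(x):=L_k^\alpha(|x|^2)\,Y(x),\qquad k\geq0,
\]
form an orthogonal basis of $L^2(\gamma_2)$, that $\E_2|\phi_{k,Y}|^2=\binom{k+\alpha}k$, and that $g_0\phi_{k,Y}$ is an eigenfunction of $N$ with eigenvalue $2k+m$. The functions $g_0\phi_{k,Y}$ with $k+m\leq1$ span $\Tc$.

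\begin{lemma}\label{lem_modes}
The form $Q$ is diagonal in this basis. For $k+m\geq2$, we have $Q(\phi_{k,Y})=p_{k,m}\,\E_2|\phi_{k,Y}|^2$, where
\begin{equation}\label{eq_pkm}
p_{k,m}:=\sideset{}{'}\sum_{j=0}^k\binom kj\binom{k+m-1+a}j\mu^{2j}\la^{2k+m-1-2j}.
\end{equation}
The prime means that, when $m=0$, the term $j=k$ is divided by $\kappa$.
\end{lemma}

\begin{proof}
Two different modes with the same value of $2k+m$ have different factors $Y$. They are therefore orthogonal for the radial measure $\gamma_r$, and at most one of them has nonzero mean. So $Q$ is diagonal.

Next, $\gamma_r$ is the image of $\gamma_2$ under $x\mapsto\sqrt\la\,x$, and the Laguerre multiplication formula \cite[(18.18.12)]{DLMF} reads
\[
\phi_{k,Y}(\sqrt\la\,x)=\la^{m/2}\sum_{j=0}^k\binom{k+\alpha}j\mu^j\la^{k-j}\phi_{k-j,Y}(x).
\]
Orthogonality and the identity $\binom{k+\alpha}j\binom{k-j+\alpha}{k-j}=\binom kj\binom{k+\alpha}k$ give
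\[
\frac{\E_r|\phi_{k,Y}|^2}{\E_2|\phi_{k,Y}|^2}=\sum_{j=0}^k\binom kj\binom{k+\alpha}j\mu^{2j}\la^{2k+m-2j}.
\]
The ratio $|\E_r\phi_{k,Y}|^2/\E_2|\phi_{k,Y}|^2$ vanishes if $m\geq1$, and equals the term $j=k$ of this sum if $m=0$. In the latter case, that term enters $Q$ with weight $\frac q2=\frac1{\kappa\la}$. All other terms have weight $\frac r2=\frac1\la$.
\end{proof}

In particular, $p_{1,1}=\la^2+(1+a)\mu^2$ and $p_{2,0}=\la^3+(1+a)\mu^2(2\la+\frac\mu2)$. Subtracting $(\la+\mu)^2$ and $(\la+\mu)^3$, respectively, we get
\begin{align}
p_{1,1}-1&=\la\mu\,(\kappa-2),\label{eq_p11}\\
p_{2,0}-1&=\la^2\mu\,\big(2\kappa-\tau+\tfrac12\tau(\kappa-\tau)-3\big).\label{eq_p20}
\end{align}

\section{Local analysis: Proof of Theorem~\ref{thm_main}}\label{sec_local}

\subsection{Two modes decide the sign of the gap}
In this subsection, $a>0$ and $\la\in(0,1)$ are arbitrary real numbers. We define $\mu=1-\la$, $\tau=\mu/\la$, $\kappa=a\tau$, and $p_{k,m}$ by \eqref{eq_pkm}.

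\begin{proposition}\label{prop_gap}
If $\kappa\leq1+\tau$, $p_{1,1}<1$ and $p_{2,0}<1$, then $\sup_{k+m\geq2}p_{k,m}<1$.
\end{proposition}

The proof uses two inequalities for binomial coefficients. The first is a truncated form of Vandermonde's identity, and is an equality when $a$ is an integer.

\begin{lemma}\label{lem_vandermonde}
For integers $k\geq0$ and $0\leq j\leq k+1$,
\[
\binom{k+a}j\leq\sum_{\ell=0}^{\lceil a\rceil}\binom a\ell\binom k{j-\ell}.
\]
\end{lemma}

\begin{proof}
The polynomial $F(y):=\binom{k+y}j$ has nonnegative coefficients, and its $\ell$th forward difference at $0$ is $\binom k{j-\ell}$. Let $M=\lceil a\rceil$. By Newton's interpolation formula at the nodes $0,1,\dots,M$, the left side minus the right side equals $\binom a{M+1}F^{(M+1)}(\xi)$ for some $\xi\in[0,M]$. Here $\binom a{M+1}\leq0$ and $F^{(M+1)}(\xi)\geq0$.
\end{proof}

For fixed $k\geq1$, define
\[
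B_j:=\binom kj\mu^j\la^{k-j},\qquad P_\ell:=\sum_{j\in\Z}B_jB_{j-\ell}\qquad(j,\ell\in\Z).
\]
Then $P_{-\ell}=P_\ell$ and $P_0+2\sum_{\ell\geq1}P_\ell=1$. Also $P_0\leq\max_jB_j\leq\max(\la,\mu)$, by Pascal's rule. Consequently, for every $c<2$,
\begin{equation}\label{eq_criterion}
P_0+c\sum_{\ell\geq1}P_\ell=1-\Big(1-\frac c2\Big)(1-P_0)\leq1-\Big(1-\frac c2\Big)\min(\la,\mu).
\end{equation}
The right side is less than $1$ and does not depend on $k$.

\begin{lemma}\label{lem_P0}
If $k\geq2$ and $\frac12\leq\theta\leq1$, then $P_0-B_k^2\leq\frac\theta\tau P_1+(4-2\theta)P_2$.
\end{lemma}

\begin{proof}
It suffices to prove that $B_j^2\leq\frac\theta\tau B_jB_{j+1}+(4-2\theta)B_{j-1}B_{j+1}$ for $0\leq j<k$, and then to sum over $j$. After division by $B_jB_{j+1}/\tau$, this inequality becomes
\[
\frac{j+1}{k-j}\leq\theta+\frac{(4-2\theta)j}{k-j+1}.
\]
For $j=0$ it says $\frac1k\leq\theta$. For $j\geq1$, we use $\frac2{k-j+1}\geq\frac1{k-j}$ to see that the right side is at least $\frac{\theta+(2-\theta)j}{k-j}\geq\frac{j+1}{k-j}$.
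\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_gap}]
We have $p_{0,m}=\la^{m-1}\leq\la$ for $m\geq2$, and $p_{2,0}<1$ by hypothesis. We will bound every other $p_{k,m}$ by the left side of \eqref{eq_criterion}, with a fixed $c<2$.

\smallskip
\noindent\emph{Step 1: Setup.} For fixed $\la$, each term of \eqref{eq_pkm} is nondecreasing in $a$. This includes the term divided by $\kappa=a\tau$, since its binomial coefficient contains the factor $a$. So if $\kappa<1$, we may increase $a$ until $\kappa=1$. With $u:=(\kappa-\tau)_+$, we then have
\begin{equation}\label{eq_hyp}
1\leq\kappa<2,\qquad u\leq1,\qquad u\tau\leq\tfrac14\kappa^2<1,\qquad \kappa+u+\tfrac12u\tau<3.
\end{equation}
Indeed, these are immediate if $\kappa=1$. Otherwise $a$ was not changed. Then $\kappa<2$ by \eqref{eq_p11}, and $u\leq1$ by hypothesis. The bound on $u\tau$ is the AM--GM inequality. The last inequality follows from \eqref{eq_p20} if $u>0$, and is trivial if $u=0$.

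Let $w_\ell:=\binom a\ell\tau^\ell$ for $0\leq\ell\leq\lceil a\rceil$, and $w_\ell:=0$ for larger $\ell$. Then $w_{\ell+1}=w_\ell\,(\kappa-\ell\tau)_+/(\ell+1)$, so
\begin{equation}\label{eq_weights}
w_0=1,\qquad w_1=\kappa,\qquad w_2=\tfrac12\kappa u\leq u,\qquad w_3\leq u(u-\tau)_+,\qquad 0\leq w_\ell\leq\kappa\ \text{ for all }\ell.
\end{equation}
Put $A_j:=\sum_{\ell\geq0}w_\ell B_{j-\ell}$. Lemma~\ref{lem_vandermonde} and the definition of $P_\ell$ give
\begin{equation}\label{eq_A}
\binom{k+a}j\mu^j\la^{k-j}\leq A_j\quad(j\leq k+1),\qquad\quad \sum_{j}B_jA_{j-i}=\sum_{\ell\geq0}w_\ell P_{\ell+i}\quad(i\in\Z).
\end{equation}

\smallskip
\noindent\emph{Step 2: Non-radial modes.} Let $k,m\geq1$. We insert $\binom{k+m-1+a}j=\sum_i\binom{m-1}i\binom{k+a}{j-i}$ into \eqref{eq_pkm}, and use \eqref{eq_A} and \eqref{eq_weights}:
\[
p_{k,m}\leq\sum_{i=0}^{m-1}\binom{m-1}i\mu^i\la^{m-1-i}\sum_jB_jA_{j-i}
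\leq\max_{i\geq0}\sum_{\ell\geq0}w_\ell P_{\ell+i}\leq P_0+\kappa\sum_{\ell\geq1}P_\ell.
\]
Thus \eqref{eq_criterion} applies with $c=\kappa$.

\smallskip
\noindent\emph{Step 3: Radial modes.} It remains to bound $p_{k+1,0}$ for $k\geq2$. By Pascal's rule, $\binom{k+1}j\mu^j\la^{k+1-j}=\la B_j+\mu B_{j-1}$. Hence \eqref{eq_pkm} and \eqref{eq_A} give
\[
p_{k+1,0}\leq\sum_j(\la B_j+\mu B_{j-1})A_j-\Big(1-\frac1\kappa\Big)\mu B_kA_{k+1},
\]
where the subtracted term accounts for the prime in \eqref{eq_pkm}. Now $A_{k+1}\geq\kappa B_k$ and $\la w_0+\mu w_1=1+\mu(\kappa-1)$. Using \eqref{eq_A} with $i=0$ and $i=-1$, we obtain
\[
p_{k+1,0}\leq P_0+\mu(\kappa-1)(P_0-B_k^2)+\mu P_1+\sum_{\ell\geq1}(\la w_\ell+\mu w_{\ell+1})P_\ell.
\]
We apply Lemma~\ref{lem_P0} with $\theta:=1-\frac12u\tau$, which lies in $[\frac12,1]$ by \eqref{eq_hyp}. This yields $p_{k+1,0}\leq P_0+\sum_{\ell\geq1}c_\ell P_\ell$, where $c_\ell=\la w_\ell+\mu w_{\ell+1}\leq\kappa$ for $\ell\geq3$, and
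\[
\frac{c_1}\la=\theta(\kappa-1)+\tau+\kappa+\tau w_2,\qquad\quad
\frac{c_2}\la=\tau(\kappa-1)(2+u\tau)+w_2+\tau w_3.
\]
Since $\frac2\la=2+2\tau$, it follows from \eqref{eq_hyp} and \eqref{eq_weights} that
\begin{align*}
\frac{c_1-2}\la&=2\kappa-\tau+\tfrac12u\tau-3\leq\kappa+u+\tfrac12u\tau-3<0,\\
\frac{c_2-2}\la&\leq u+\tau(u\tau+w_3)-2\leq u+\tau\,u\max(\tau,u)-2.
\end{align*}
The last expression equals $-2$ if $u=0$. If $u>0$, it is at most $u+\tau-2=\kappa-2<0$, because $u\tau<1$ and $u\leq1$. Thus \eqref{eq_criterion} applies with $c=\max(c_1,c_2,\kappa)<2$.
\end{proof}

\subsection{Finite exponents}\label{sec_finite}
We return to an admissible pair with $2<r<\infty$, so that $\kappa\leq1+\tau$. By \eqref{eq_parameters}, \eqref{eq_p11} and \eqref{eq_p20}, the numbers $p_{1,1}-1$ and $p_{2,0}-1$ have the same signs as
\[
r-\Big(2+\frac8d\Big)\qquad\text{and}\qquad D(r):=(d-2)r^2+4dr-12d-40,
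\]
respectively.
\begin{itemize}
\item If $d\in\{1,2\}$, then $2+\frac8d=\rho_d$, and $D<0$ on $(2,\rho_d]$.
\item If $d\in\{3,4,5\}$, then $D$ is increasing on $(0,\infty)$ with root $\rho_d$, and $\rho_d<2+\frac8d$.
\item If $d\geq6$ and $r\leq\frac{2d}{d-2}$, then $r<2+\frac8d$ and $D(r)\leq D(\frac{2d}{d-2})=\frac{16(5-d)}{d-2}<0$.
\end{itemize}
So Proposition~\ref{prop_gap} applies if $d\leq5$ and $r<\rho_d$, and for all the pairs under consideration if $d\geq6$. In these cases, Lemma~\ref{lem_modes} provides $c>0$ such that
\begin{equation}\label{eq_coercive}
\|Sg_0\|_{q,r}^2\big(\E_2|\phi|^2-Q(\phi)\big)\geq c\|h\|_2^2\qquad\text{for all }h=g_0\phi\perp\Tc.
\end{equation}

In the range of Theorem~\ref{thm_main}~(a) we have $q>2$. Lemma~\ref{lem_expansion} and \eqref{eq_coercive} then give $\delta[g_0+h]\geq\frac c2\|h\|_2^2$ for all sufficiently small $h\perp\Tc$. By Lemma~\ref{lem_gaussians}~(ii), this proves part (a).

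If $d\leq4$ and $\rho_d<r<\infty$, then $p_{1,1}>1$ (for $d=1,2$) or $p_{2,0}>1$ (for $d=3,4$). Let $\phi$ be a corresponding mode. Lemma~\ref{lem_expansion}, applied along the line through $g_0\phi$, shows that $\delta[g_0+\eps g_0\phi]<0$ for all small $\eps>0$. This proves part (b) for finite $r$, including the cases with $q=2$.

\subsection{\texorpdfstring{The pair $(4,\infty)$ in dimension one}{The pair (4, infinity) in dimension one}}
As in \cite{GNO26}, we perturb by a Hermite function of odd degree. Only a lower bound for the supremum is needed, so it is enough to evaluate at one point. Let $h:=(x-\frac23x^3)g_0$. Then $Nh=3h$, $h\perp g_0$ and $\|h\|_2^2=\frac13\|g_0\|_2^2$. At $x=\eps\cos3T$,
\[
\Re\big(g_0+\eps e^{3iT}h\big)(x)=e^{-x^2/2}\big(1+x^2-\tfrac23x^4\big)=1+\tfrac12\eps^2\cos^23T+O(\eps^4).
\]
Hence $\langle\|e^{iTN}(g_0+\eps h)\|_\infty^4\rangle\geq1+\eps^2+O(\eps^4)$. By \eqref{eq_lens},
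\[
\delta[g_0+\eps h]\leq\|Sg_0\|_{4,\infty}^2\big(\tfrac13\eps^2-\tfrac12\eps^2+O(\eps^4)\big),
\]
which is negative for small $\eps>0$. The proof of Theorem~\ref{thm_main} is complete. \qed

\section{The endpoint: Proof of Theorem~\ref{thm_endpoint}}\label{sec_endpoint}

Let $d\geq3$ and $(q,r)=(2,\frac{2d}{d-2})$. Part (c) follows from \eqref{eq_coercive} and the case $q=2$ of Lemma~\ref{lem_expansion}.

Parts (a) and (b) rest on the fact that the deficit is additive for waves that are far apart in time. Given $f\in L^2(\R^d)$ and $\eta>0$, set $f_s:=g_0+\eta e^{-is\Delta/2}f$. We claim that
\begin{equation}\label{eq_decoupling}
\lim_{s\to\infty}\delta[f_s]=\eta^2\delta[f].
\end{equation}
By the dispersive estimate and density, $e^{-is\Delta/2}f$ tends weakly to $0$. Therefore $\|f_s\|_2^2\to\|g_0\|_2^2+\eta^2\|f\|_2^2$. Moreover, for all $U,V\in L^2_tL^r_x$,
\[
\lim_{s\to\infty}\|U+V(\cdot+s)\|_{2,r}^2=\|U\|_{2,r}^2+\|V\|_{2,r}^2.
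\]
This is clear when $U$ and $V$ have compact support in time, and follows in general by density. Taking $U=Sg_0$ and $V=\eta Sf$, and recalling that $\delta[g_0]=0$, we obtain \eqref{eq_decoupling}.

Note also that $\|f_s-g_0\|_2=\eta\|f\|_2$. So, for any $\eps>0$, we can fix $\eta$ so small that $\dist(f_s,\Gg)<\eps\|f_s\|_2$ for all $s$.

If gaussians are not global maximizers, choose $f$ with $\delta[f]<0$. By \eqref{eq_decoupling}, $\delta[f_s]<0$ for large $s$, so they are not local maximizers. The converse is trivial, and (b) follows.

For (a), suppose that gaussians are stable local maximizers. Take $f=g_0$ and fix a sufficiently small $\eta<\frac12$. Then \eqref{eq_decoupling} gives $\delta[f_s]\to0$, and stability gives $G_s\in\Gg$ with $\|f_s-G_s\|_2\to0$. For large $s$, the functions $G_s$ lie in the compact set $K$ of Lemma~\ref{lem_gaussians}~(i). Hence $f_s$ converges in norm along some sequence $s\to\infty$, necessarily to its weak limit $g_0$. This is impossible, since $\|f_s-g_0\|_2=\eta\|g_0\|_2$ for all $s$. \qed

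\appendix

\section{Symmetries and the nearest gaussian}\label{app_symmetry}

By a \emph{symmetry} we mean a composition of translations, modulations, dilations, propagators $e^{-is\Delta/2}$ and multiplications by nonzero scalars. A symmetry preserves $\Gg$, and multiplies $\delta[f]$, $\|f\|_2^2$ and $\dist^2(f,\Gg)$ by one and the same positive constant. The symmetries act transitively on $\Gg$, because
\[
e^{-is\Delta/2}g_0=(1-is)^{-d/2}\exp\Big(-\frac{|x|^2}{2(1-is)}\Big)
\]
and the argument of $(1-is)^{-1}$ takes every value in $(-\frac\pi2,\frac\pi2)$. The following facts are standard; compare \cite[\S2]{GN22}.

\begin{lemma}\label{lem_gaussians}
{\rm(i)} The set $K:=\{G\in\Gg:\|G-g_0\|_2\leq\frac12\|g_0\|_2\}$ is compact in $L^2(\R^d)$.

{\rm(ii)} If $\dist(f,\Gg)<\eps\|f\|_2$ with $\eps\leq\frac15$, then some symmetry maps $f$ to $g_0+h$, where $h\perp\Tc$ and
\[
\|h\|_2=\dist(g_0+h,\Gg)\leq\frac\eps{1-\eps}\|g_0\|_2.
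\]
\end{lemma}

\begin{proof}
(i) Let $G\in K$ have parameters $c,z,x_0,\xi_0$ as in \eqref{eq_gaussians}, and put $b=\Re z$. Since $\frac12\|g_0\|_2\leq\|G\|_2\leq\frac32\|g_0\|_2$ and $|\int Gg_0|\geq\frac12\|g_0\|_2^2$, we have
\[
\frac13\leq\frac{\int|G|g_0}{\|G\|_2\|g_0\|_2}=\Big(\frac{8b}{(1+2b)^2}\Big)^{d/4}\exp\Big(-\frac{b|x_0|^2}{1+2b}\Big).
\]
This bounds $\Re z$ above and below, and bounds $|x_0|$. The unitary Fourier transform preserves $K$ and replaces $(z,x_0)$ by $(\frac1{4z},\xi_0)$. So $\Re z/|z|^2$ is bounded below and $|\xi_0|$ is bounded. The bounds on $\|G\|_2$ now bound $|c|$ above and below. Thus the parameters of $K$ form a closed subset of a compact set of allowed parameters, and $G$ depends continuously on them.

(ii) After a symmetry, $\|f-g_0\|_2<\eps\|f\|_2$, and hence $\|f-g_0\|_2<\frac14\|g_0\|_2$. Every gaussian at least as close to $f$ as $g_0$ then lies in $K$, so $\dist(f,\Gg)$ is attained. After a second symmetry it is attained at $g_0$. Put $h:=f-g_0$. For every $\psi$ with $g_0\psi\in\Tc$, the curve $s\mapsto g_0e^{s\psi}$ lies in $\Gg$ for small real $s$. Minimality gives $\Re\int h\,\overline{g_0\psi}=0$, and applying this to $i\psi$ as well shows that $h\perp\Tc$. Finally, $\|h\|_2<\eps(\|g_0\|_2+\|h\|_2)$.
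\end{proof}

\end{document}
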